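\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ext}{\operatorname{ext}}

\title{Floating and Illumination Bodies for Polytopes:\\ A Short Proof of the Duality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mordhorst and Werner found the exact first-order distance between the floating body of a centrally symmetric polytope and the polars of the illumination bodies of its polar. We give a short proof of their theorem from two elementary lemmas. The proof does not use symmetry, so the formula holds for every polytope with the origin in its interior.
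\end{abstract}

\section{Introduction}

The floating body $K_\delta$ of a convex body $K$ is what remains when all caps of relative volume $\delta$ are removed. In this form it is due to B\'ar\'any and Larman \cite{BL} and to Sch\"utt and Werner \cite{SW}. The illumination body $K^\delta$, defined by Werner \cite{W94}, consists of the points whose convex hull with $K$ has volume at most $1+\delta$ times that of $K$. Polarity turns the removal of a cap into the addition of a point. This suggests that $K_\delta$ is close to the polar of some illumination body of $K^\circ$, see \cite{W06}.

Mordhorst and Werner measured this closeness for smooth symmetric bodies in \cite{MW1} and for symmetric polytopes in \cite{MW}. For a polytope in $\R^n$ the error has order $\delta^{1/n}$, and they determined the constant in terms of cone measures. Their proof locates points of the floating body by means of the theorem of Meyer and Reisner \cite{MR} on Dupin's floating body of a symmetric convex body, together with the centroid characterization of the Santal\'o point. It treats vertices, other boundary points and facets separately, and it encloses the polar of the illumination body between two auxiliary polytopes.

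The purpose of this paper is to give a simpler proof. It has three ingredients.
\begin{itemize}
\item The polar of the illumination body is \emph{exactly} the convex hull of certain contracted barycenters of sets of vertices. No auxiliary polytopes are needed.
\item One rescaling to the tangent cone handles the floating body at vertices and non-vertices together. The Santal\'o point enters only through its definition as a minimizer. Neither the Meyer--Reisner theorem nor symmetry is needed.
\item The two inclusions that define the distance depend monotonically, in opposite directions, on the illumination parameter. So it is enough to examine one value of that parameter.
\end{itemize}

From \cite{MW} we keep the choice of this value, and the idea of testing one inclusion at the vertices and the other at non-extreme points near a vertex. Two computations inside our lemmas are also known. The volume of the convex hull of a polytope and a point is a piecewise linear function of the point, see for instance Horv\'ath and L\'angi \cite{HL}. The link between caps of a cone, polar volumes and the Santal\'o point appears in Klartag \cite[Sections 2 and 6]{K}, and related ideas are in Meyer and Werner \cite{MeW}. We prove what we need of both, and use only basic facts on polarity and polytopes \cite{S}.

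Section \ref{main} states the theorem and a consequence. Section \ref{tools} contains the two lemmas, and Section \ref{proofs} completes the proofs.

\section{Main theorem and consequences}\label{main}

Throughout, $n\ge2$. We write $|\cdot|_k$ for $k$-dimensional volume and $\|\cdot\|$ for the Euclidean norm. For a convex body $K\subseteq\R^n$ and $\delta,t>0$, the floating and illumination bodies are
\[
K_\delta=\bigcap_{|K\cap H^-|_n\le\delta|K|_n}H^+,
\qquad
K^t=\{y\in\R^n:\ |\conv[K,y]|_n\le(1+t)|K|_n\},
\]
where $H^+$ and $H^-$ are the two closed half-spaces bounded by a hyperplane $H$. If $K$ and $L$ have $0$ in their interiors, we put
\begin{gather*}
K^\circ=\{y:\ \langle x,y\rangle\le1\text{ for all }x\in K\},
\qquad
\|x\|_K=\min\{a\ge0:\ x\in aK\},\\
\dd(K,L)=\inf\{a\ge1:\ a^{-1}K\subseteq L\subseteq aK\}.
\end{gather*}

Let $P\subseteq\R^n$ be a polytope with $0$ in its interior. Then $P_\delta\subseteq P$. For small $\delta$ the origin is also interior to $P_\delta$, since a half-space that meets a small ball about $0$ cuts from $P$ a volume bounded away from zero. The quantity studied in \cite{MW} is
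\[
\dd_P(\delta)=\inf_{t>0}\dd(P_\delta,Q_t),
\qquad\text{where}\quad Q_t=\big((P^\circ)^t\big)^\circ .
\]

The facets of $P^\circ$ are the sets $F_\xi=\{y\in P^\circ:\langle\xi,y\rangle=1\}$, where $\xi$ runs through the set $\ext(P)$ of vertices of $P$. For $u$ in the relative interior of $F_\xi$, let $(F_\xi-u)^\circ$ be the polar of $F_\xi-u$ in $\xi^\perp$. The Santal\'o point $s(F_\xi)$ is the unique $u$ that minimizes $|(F_\xi-u)^\circ|_{n-1}$. The cone measure densities of \cite{MW} are
\[
n_P(\xi)=\frac{\|\xi\|\,|(F_\xi-s(F_\xi))^\circ|_{n-1}}{n\,|P|_n},
\qquad
n_{P^\circ}(\xi)=\frac{|F_\xi|_{n-1}}{n\,\|\xi\|\,|P^\circ|_n}.
\]

For centrally symmetric $P$, the following is \cite[Theorem 2.1]{MW}.

\begin{thm}\label{MT}
Let $P\subseteq\R^n$, $n\ge2$, be a polytope with $0$ in its interior. Then
\[
\lim_{\delta\to0}\frac{\dd_P(\delta)-1}{\delta^{1/n}}
=\min_{c\ge0}\ \max_{\xi\in\ext(P)}\ \max\left[
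\frac{n_{P^\circ}(\xi)-c\,n_P(\xi)^{1/n}}{n_P(\xi)^{1/n}\,n_{P^\circ}(\xi)},\
\frac{c}{\min_{\eta\in\ext(P)}n_{P^\circ}(\eta)}\right].
\]
\end{thm}

The assumption $n\ge2$ is tacit in \cite{MW}. It is needed, because $\dd_{[-1,1]}(\delta)=1$.

The next corollary recovers \cite[Corollary 2.2]{MW} and adds a non-symmetric example.

\begin{cor}\label{MC}
The limit in Theorem \ref{MT} equals $\sqrt[n]{n!}/n$ for the cube $B_\infty^n$, equals $2^{1/n}/2$ for the crosspolytope $B_1^n$, and equals $(n+1)/(2n)$ for a regular simplex centered at $0$.
\end{cor}

\section{Tools and Lemmas}\label{tools}

For $\xi\in\ext(P)$ we abbreviate
\[
\alpha_\xi=n_P(\xi)^{-1/n},\qquad
\beta_\xi=n_{P^\circ}(\xi)^{-1},\qquad
\beta=\max_{\eta\in\ext(P)}\beta_\eta .
\]
For a nonempty set $I\subseteq\ext(P)$, we define its mass and its barycenter by
\[
m_I=\sum_{\xi\in I}n_{P^\circ}(\xi),\qquad
x_I=\frac1{m_I}\sum_{\xi\in I}n_{P^\circ}(\xi)\,\xi .
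\]
The first lemma describes $Q_t$. We write $r_+=\max(r,0)$.

\begin{lem}\label{illum}
For every $t>0$,
\begin{align}
(P^\circ)^t&=\Big\{y:\ \sum_{\xi\in\ext(P)}n_{P^\circ}(\xi)\,\big(\langle\xi,y\rangle-1\big)_+\le t\Big\},\label{sum}\\
Q_t&=\conv\Big\{\frac{m_I}{m_I+t}\,x_I:\ \emptyset\ne I\subseteq\ext(P)\Big\}.\label{hull}
\end{align}
The point that belongs to $I=\{\xi\}$ is $\xi/(1+\beta_\xi t)$.
\end{lem}

\begin{proof}
Up to null sets, $\conv[P^\circ,y]$ is the disjoint union of $P^\circ$ and the pyramids $\conv[F_\xi,y]$ over the facets visible from $y$, that is, those with $\langle\xi,y\rangle>1$. Such a pyramid has height $(\langle\xi,y\rangle-1)/\|\xi\|$, so its volume is $|P^\circ|_n\,n_{P^\circ}(\xi)(\langle\xi,y\rangle-1)$. This gives \eqref{sum}.

The sum of the positive parts of finitely many numbers is their largest subset sum. Hence $y\in(P^\circ)^t$ if and only if $m_I(\langle x_I,y\rangle-1)\le t$ for all nonempty $I$. This says that $(P^\circ)^t$ is the polar of the convex hull in \eqref{hull}. That hull contains a positive multiple of each vertex of $P$, so $0$ is in its interior. Taking polars gives \eqref{hull}.
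\end{proof}

The second lemma describes the floating body to first order. We extend the notation by setting $\alpha_x=0$ for $x\in P\setminus\ext(P)$.

\begin{lem}\label{float}
Fix $x\in P$ and write $\eps=\delta^{1/n}$. As $\delta\to0$,
\[
\|x\|_{P_\delta}\le1+\alpha_x\eps+o(\eps),
\]
with equality if $x$ is a vertex.
\end{lem}

\begin{proof}
The convex sets $K_s=(x-P)/s$ contain $0$. So as $s\downarrow0$ they increase to a convex cone $C$, the negative of the tangent cone of $P$ at $x$. For $u\ne0$ let $H_u=\{w:\langle w,u\rangle\le\langle x,u\rangle\}$. These are the half-spaces with $x$ on their boundary.

\medskip\noindent
\emph{Step 1: the smallest cap of the cone.} We claim that
\begin{equation}\label{mincap}
\inf_{u\ne0}|C\cap H_u|_n=\alpha_x^{-n}\,|P|_n,
\end{equation}
where the right side is $\infty$ if $\alpha_x=0$.

Since $0$ is interior to $P$, the point $x$ is interior to $C$, and $C\cap H_u$ contains a half-ball. If $\langle w,u\rangle\le0$ for some nonzero $w\in C$, then $C\cap H_u$ contains all translates of this half-ball by positive multiples of $w$, so it has infinite volume. If $x$ is not a vertex, then $C$ contains a line through $0$. Such a $w$ then exists for every $u$, and \eqref{mincap} holds.

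Let $x=\xi$ be a vertex. Then $C=\{w:\langle w,y\rangle\ge0\text{ for all }y\in F_\xi\}$. We need only consider vectors $u$ that are strictly positive on $C\setminus\{0\}$. These form the interior of the dual cone, which is generated by $F_\xi$. So after scaling, $u$ ranges over the relative interior of $F_\xi$. In particular $\langle\xi,u\rangle=1$.

Write $w=\tau\xi-z$ with $z\in\xi^\perp$, and use the coordinates $z$ and $\lambda=\langle w,u\rangle=\tau-\langle z,u\rangle$. Then $dw=\|\xi\|\,dz\,d\lambda$, and $\langle w,y\rangle=\lambda-\langle z,y-u\rangle$ for $y\in F_\xi$. Thus $w\in C\cap H_u$ if and only if $0\le\lambda\le1$ and $z\in\lambda(F_\xi-u)^\circ$. Therefore
\begin{equation}\label{cap}
|C\cap H_u|_n=\frac{\|\xi\|}{n}\,|(F_\xi-u)^\circ|_{n-1}.
\end{equation}
The minimum is attained at $u=s(F_\xi)$ and equals $n_P(\xi)|P|_n$. This proves \eqref{mincap}.

\medskip\noindent
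\emph{Step 2: rescaling.} Fix $a>0$ and let $s=a\eps$. The map $p\mapsto(x-p)/s$ sends $P$ to $K_s$ and $(1-s)x$ to $x$. It turns the volume $\delta|P|_n$ into $a^{-n}|P|_n$, which does not depend on $\delta$.

Suppose that $a>\alpha_x$. The open sets $\{u\in S^{n-1}:|K_s\cap H_u|_n>a^{-n}|P|_n\}$ increase as $s\downarrow0$. They cover $S^{n-1}$, by \eqref{mincap} and monotone convergence. By compactness, as in Dini's theorem, they equal $S^{n-1}$ for all small $s$. So for small $\delta$, every half-space containing $(1-s)x$ cuts more than $\delta|P|_n$ from $P$. Hence $(1-a\eps)x\in P_\delta$.

Suppose that $a<\alpha_x$. By \eqref{mincap} there is a $u$ with $|K_s\cap H_u|_n\le|C\cap H_u|_n<a^{-n}|P|_n$. So some half-space containing $(1-s)x$ cuts less than $\delta|P|_n$ from $P$, and so does a slightly larger half-space. Hence $(1-a\eps)x\notin P_\delta$.

Thus, for small $\delta$, the number $\|x\|_{P_\delta}$ is at most $(1-a\eps)^{-1}$ in the first case and exceeds it in the second. Letting $a\to\alpha_x$ proves the lemma.
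\end{proof}

\section{Proof of Theorem \ref{MT} and Corollary \ref{MC}}\label{proofs}

The right side of Theorem \ref{MT} is
\[
G=\min_{c\ge0}\ \max\Big[\max_{\xi\in\ext(P)}(\alpha_\xi-c\beta_\xi),\ c\beta\Big].
\]
The first entry decreases in $c$ and the second increases. They agree at $c_0=\max_\xi\alpha_\xi/(\beta_\xi+\beta)$. Hence, as in \cite[Section 4.2]{MW},
\begin{equation}\label{balance}
G=\max_{\xi\in\ext(P)}(\alpha_\xi-c_0\beta_\xi)=c_0\beta>0 .
\end{equation}
For small $\delta>0$ we put $\eps=\delta^{1/n}$, $t_0=c_0\eps$, and
\[
A(t)=\max_{x\in Q_t}\|x\|_{P_\delta},\qquad
B(t)=\max_{x\in P_\delta}\|x\|_{Q_t}.
\]
These are the least factors for which $Q_t\subseteq A(t)P_\delta$ and $P_\delta\subseteq B(t)Q_t$. So $\dd(P_\delta,Q_t)=\max[A(t),B(t)]$. Since $Q_t$ shrinks as $t$ grows, $A(t)\ge A(t_0)$ for $t\le t_0$ and $B(t)\ge B(t_0)$ for $t\ge t_0$. Therefore
\begin{equation}\label{sandwich}
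\min[A(t_0),B(t_0)]\ \le\ \dd_P(\delta)\ \le\ \max[A(t_0),B(t_0)].
\end{equation}
The theorem follows from the next two propositions.

\subsection{Upper bound}

\begin{prop}\label{upper}
As $\delta\to0$, we have $\dd_P(\delta)\le1+G\eps+o(\eps)$.
\end{prop}

\begin{proof}
By convexity, $A(t_0)$ is the maximum of $\|\cdot\|_{P_\delta}$ over the finitely many points in \eqref{hull}. By Lemma \ref{float}, the set $I=\{\xi\}$ contributes
\[
\frac{\|\xi\|_{P_\delta}}{1+c_0\beta_\xi\eps}=1+(\alpha_\xi-c_0\beta_\xi)\eps+o(\eps).
\]
If $I$ has at least two elements, then $x_I$ is not a vertex, and $I$ contributes at most $\|x_I\|_{P_\delta}\le1+o(\eps)$. So \eqref{balance} gives the equality
\begin{equation}\label{A}
A(t_0)=1+G\eps+o(\eps).
\end{equation}
Next, $Q_{t_0}$ contains all the points $\xi/(1+\beta_\xi t_0)$. Hence $P_\delta\subseteq P\subseteq(1+\beta t_0)Q_{t_0}$, and $B(t_0)\le1+G\eps$. Now apply \eqref{sandwich}.
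\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
As $\delta\to0$, we have $\dd_P(\delta)\ge1+G\eps+o(\eps)$.
\end{prop}

\begin{proof}
By \eqref{sandwich} and \eqref{A}, it suffices to prove this bound for $B(t_0)$. Take a vertex $\xi$ with $\beta_\xi=\beta$ and an edge $[\xi,\eta]$ of $P$. Since $n\ge2$, the edge is a proper face. So there is a vector $z$ with $\langle\xi,z\rangle=\langle\eta,z\rangle=1$ and $\langle\zeta,z\rangle<1$ for all other vertices $\zeta$. In particular $\xi$ and $\eta$ are linearly independent, and we can choose $v$ with $\langle\xi,v\rangle=\beta$ and $\langle\eta,v\rangle=0$.

Put $y=z+t_0v$. For small $\delta$, only the term of $\xi$ in \eqref{sum} is nonzero, and it equals $t_0$. Thus $y\in(P^\circ)^{t_0}$. Fix $0<\lambda<1$. The point $x=\lambda\xi+(1-\lambda)\eta$ is not a vertex, so Lemma \ref{float} gives
\[
B(t_0)\ \ge\ \frac{\|x\|_{Q_{t_0}}}{\|x\|_{P_\delta}}
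\ \ge\ \frac{\langle x,y\rangle}{\|x\|_{P_\delta}}
\ \ge\ \frac{1+\lambda\beta t_0}{1+o(\eps)}
\ =\ 1+\lambda G\eps+o(\eps).
\]
Hence $\liminf_{\delta\to0}(B(t_0)-1)/\eps\ge\lambda G$ for every $\lambda<1$, which is the claim.
\end{proof}

\subsection{Proof of Corollary \ref{MC}}

In each of the three cases the symmetry group is transitive on the vertices, so $G=\alpha_\xi/2$ by \eqref{balance}. The symmetries that fix $\xi$ also fix $s(F_\xi)$, and their common fixed space is $\R\xi$. Hence $s(F_\xi)=\xi/\|\xi\|^2$. By \eqref{cap}, $\alpha_\xi^{-n}|P|_n$ is then the volume of the pyramid that the hyperplane $\xi^\perp$ cuts from the tangent cone $\xi-C$.

For the cube, this pyramid is congruent to $\{w:w_i\ge0,\ \sum_iw_i\le n\}$. Its volume is $n^n/n!$, so $\alpha_\xi=2\sqrt[n]{n!}/n$. For the crosspolytope, it is half of $B_1^n$, so $\alpha_\xi=2^{1/n}$. For the simplex, it is a copy of $P$ scaled by $n/(n+1)$, so $\alpha_\xi=(n+1)/n$. \qed

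\begin{thebibliography}{99}

\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{HL} \'A. G. Horv\'ath and Z. L\'angi, \emph{On the convex hull and homothetic convex hull functions of a convex body}, arXiv:2012.08955.

\bibitem{K} B. Klartag, \emph{Isotropic constants and Mahler volumes}, Adv. Math. \textbf{330} (2018), 74--108; arXiv:1710.08084.

\bibitem{MR} M. Meyer and S. Reisner, \emph{A geometric property of the boundary of symmetric convex bodies and convexity of flotation surfaces}, Geom. Dedicata \textbf{37} (1991), 327--337.

\bibitem{MeW} M. Meyer and E. Werner, \emph{The Santal\'o-regions of a convex body}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4569--4591.

\bibitem{MW} O. Mordhorst and E. M. Werner, \emph{Floating and illumination bodies for polytopes: duality results}, Discrete Anal. 2019:11, 22 pp.; arXiv:1709.02429.

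\bibitem{MW1} O. Mordhorst and E. M. Werner, \emph{Duality of floating and illumination bodies}, Indiana Univ. Math. J. \textbf{69} (2020); arXiv:1709.02424.

\bibitem{S} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{SW} C. Sch\"utt and E. Werner, \emph{The convex floating body}, Math. Scand. \textbf{66} (1990), 275--290.

\bibitem{W94} E. Werner, \emph{Illumination bodies and affine surface area}, Studia Math. \textbf{110} (1994), 257--269.

\bibitem{W06} E. Werner, \emph{Floating bodies and illumination bodies}, in: Integral Geometry and Convexity, World Scientific, 2006, 129--140.

\end{thebibliography}

\end{document}
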